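\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\PP}{\mathsf P}

\begin{document}
\title{Recurrent subgroups, traces and dense free subgroups of linear groups}
\author{Claude}
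\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a nontrivial countable linear group with trivial amenable radical, in which no two nontrivial almost normal subgroups commute.
\begin{theoremx}
There is a free subgroup $F<\Gamma$ of infinite index such that:
\begin{itemize}
\item $F\Delta=\Gamma$ whenever $\Delta$ is confined, or is a finite intersection of nontrivial recurrent subgroups.
\item $F$ and $\Gamma$ generate the same von Neumann algebra in the representation of a trace exactly when the trace has no regular part.
\item $F$ and $\Gamma$ generate the same $C^*$-algebra in a unitary representation exactly when it does not weakly contain the regular representation.
\end{itemize}
\end{theoremx}
This strengthens Glasner's theorem on invariant random subgroups, and gives a free subgroup that is dense in his stabilizer topology. For general countable linear groups we determine when the conclusion of his theorem holds, and the least number of free subgroups it requires.
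\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Recurrent subgroups, confined subgroups and traces}
Let $\Gamma$ be a countable group and $\Sub(\Gamma)$ its Chabauty space. An \emph{invariant random subgroup} (IRS) is a conjugation invariant probability measure on $\Sub(\Gamma)$. Glasner \cite{Gl} proved that all the IRS of a linear group with connected Zariski closure are governed by finitely many proper free subgroups. In the basic case there is a single free subgroup $F$, and $F\Delta=\Gamma$ almost surely for every IRS without an atom at the trivial group. He also constructed a \emph{stabilizer topology} in which almost every such $\Delta$ is open, and pointed out that his argument does not make $F$ dense in it.

We obtain density, and we replace IRS by more general objects. Fix a normal subgroup $K\lhd\Gamma$; the main case is $K=\{e\}$.

A subgroup $\Delta$ is \emph{recurrent} if, for every finitely generated $\Sigma<\Delta$ and every $\gamma\in\Gamma$, we have $\gamma^n\Sigma\gamma^{-n}<\Delta$ for infinitely many $n\in\N$. A subgroup is \emph{almost normal} if its normalizer has finite index. Almost normal subgroups are recurrent, and so is almost every instance of an IRS \cite[\S2]{Gl}. The same holds for the boomerang subgroups of \cite{GL}, many of which do not come from IRS \cite{GHL}. Let $\Tc_K$ be the group topology with a basis at $e$ consisting of the finite intersections of recurrent subgroups not contained in $K$. It is at least as fine as the stabilizer topology of a representation with kernel $K$.

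A subgroup is \emph{confined modulo $K$} if no limit of its conjugates is contained in $K$. For $K=\{e\}$ we just say \emph{confined}.

A \emph{trace} is a conjugation invariant positive definite function $\tau$ with $\tau(e)=1$. For example, an IRS $\mu$ gives the trace $\gamma\mapsto\mu\{\Delta:\gamma\in\Delta\}$. We write $\pi_\tau$ for the GNS representation, and use the same letter $\tau$ for the trace on $\pi_\tau(\Gamma)''$. For a unitary representation $\pi$ and a subgroup $H$, let $C^*_\pi(H)$ be the norm closed span of $\pi(H)$. States of $C^*_\pi(\Gamma)$ are viewed as positive definite functions on $\Gamma$.

\subsection{The main theorems}
\begin{definition}
A subgroup $F<\Gamma$ is \emph{$K$-universal} if it is free, $F\cap K=\{e\}$, the group $FK$ has infinite index, and the following hold.
\begin{description}
\item[Dense] $F$ is $\Tc_K$-dense, and $F\cap\Delta$ is infinitely generated for every open subgroup $\Delta$.
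\item[Conf] $F\Delta=\Gamma$ for every $\Delta$ that is confined modulo $K$.
\item[Trace] For every trace $\tau$ there is a central projection $p\in\pi_\tau(\Gamma)''$ such that $p\,\pi_\tau(\Gamma)''\subset\pi_\tau(F)''$, and $\tau((1-p)\pi_\tau(\gamma))=0$ for all $\gamma\notin K$.
\item[Norm] For every unitary representation $\pi$, we have $C^*_\pi(F)=C^*_\pi(\Gamma)$ if and only if no state of $C^*_\pi(\Gamma)$ is supported on $K$.
\end{description}
\end{definition}

Let $A$ be the amenable radical of $\Gamma$. Let $L$ be the supremum of the lengths of lists $M_1,\dots,M_r$ of nontrivial almost normal subgroups of $\Gamma/A$ with $[M_i,M_j]=\{e\}$ for $i\ne j$. Consider the following condition:
\begin{itemize}
\item[$(*)$] no nontrivial almost normal subgroup of $\Gamma/A$ commutes with any of its conjugates.
\end{itemize}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be a countable linear group over any field.
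\begin{enumerate}
\item If $(*)$ holds then $L$ is finite, and there are normal subgroups $K_1,\dots,K_L$ with intersection $A$, each of which admits a $K_\ell$-universal subgroup $F_\ell<\Gamma$. Condition $(*)$ holds whenever the Zariski closure of $\Gamma$ is connected.
\item Conversely, let $F_1,\dots,F_r<\Gamma$ be free. Suppose that for each almost normal $M\not<A$, some $F_\ell$ has non-abelian intersection with every conjugate of $M$. Then $(*)$ holds and $r\ge L$.
\end{enumerate}
\end{theorem}

The conclusion of the main theorem of \cite{Gl} implies the hypothesis of (2): apply it to the uniform measure on the conjugates of $M$. So $(*)$ is the exact range of validity of that conclusion, and $L$ is the optimal number of free groups. The wreath product of a non-abelian free group with $\Z/2\Z$ is a linear group that fails $(*)$.

\begin{theorem}[Main theorem, simple version]\label{thm:simple}
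Let $\Gamma$ be a nontrivial countable linear group with trivial amenable radical, in which no two nontrivial almost normal subgroups (possibly equal) commute. There is a free subgroup $F$ of infinite index such that:
\begin{enumerate}
\item If $\Delta$ is a finite intersection of nontrivial recurrent subgroups, then $F\Delta=\Gamma$ and $F\cap\Delta$ is infinitely generated.
\item $F\Delta=\Gamma$ for every confined subgroup $\Delta$.
\item $\pi_\tau(F)''=\pi_\tau(\Gamma)''$ if and only if the trace $\tau$ dominates no positive multiple of the regular trace $\delta_e$.
\item $C^*_\pi(F)=C^*_\pi(\Gamma)$ if and only if $\pi$ does not weakly contain the regular representation.
\end{enumerate}
\end{theorem}

This applies to non-amenable groups with a simple center free Zariski closure, in any characteristic. In (3) and (4) the ``only if'' direction holds for every proper subgroup, so these statements are best possible. One cannot ask for $F$ to be finitely generated: by M.~Hall's theorem this already fails when $\Gamma$ is free. We do not treat stationary random subgroups.

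\subsection{Actions on probability spaces, and traces}
In the setting of Theorem \ref{thm:main}(1), put $S_0=\Sub(A)$. For $\ell\geq1$ let $S_\ell$ consist of those $\Delta$ for which $\ell$ is the least index with $\Delta\not<K_\ell$. This is an invariant Borel partition of $\Sub(\Gamma)$. The main theorem of \cite{Gl} takes the following deterministic form.

\begin{corollary}
Let $\ell\ge1$. Every recurrent $\Delta\in S_\ell$ satisfies $F_\ell\Delta=\Gamma$ and meets $F_\ell$ in an infinitely generated group. The map $\Delta\mapsto\Delta\cap F_\ell$ is injective on the recurrent members of $S_\ell$. It is therefore an isomorphism of probability spaces for every IRS carried by $S_\ell$.
\end{corollary}
\begin{proof}
An open subgroup is the closure of its intersection with a dense set. The last assertion follows from the Lusin--Souslin theorem.
\end{proof}

Density also controls products pointwise. Take finitely many probability measure preserving $\Gamma$-spaces whose stabilizers almost surely lie in $S_\ell$, and discard a null set from each. Then $F_\ell$ and $\Gamma$ have the same orbit at \emph{every} point of the product.

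\begin{corollary}\label{cor:face}
In Theorem \ref{thm:simple}, restriction embeds the simplex of traces of $\Gamma$ as a closed face of the simplex of traces of $F$.
\end{corollary}

We close the introduction with the earlier work on which we build. Proper subgroups that surject onto all finite quotients were constructed by Margulis and Soifer \cite{MS}. Gelander and Glasner \cite{GG} did the same for all proper quotients. Theorem \ref{thm:simple}(4) is an analogue for quotients of the full group $C^*$-algebra. The closest result to (2) that we know is due to Le Boudec and Matte Bon \cite{LM}. They show that, in a faithful highly transitive action without finitary alternating permutations, a confined subgroup remains highly transitive off a finite set. We know of no earlier form of (3) or (4), even for free groups.

From \cite{Gl} we take three devices: commutators of recurrent subgroups, arranging ping-pong players by the powers of one element, and repeating a player on long intervals. The projective representation comes from \cite{BG}. Our construction differs in that it first produces a single coset $W$, not containing $e$, inside a ping-pong group, such that $W$ approximates the identity in all four senses. The group $F$ is then assembled from translates of $W$.

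\section{Preliminary proofs}

\subsection{Prime representations}
\begin{definition}
Let $G$ be a linear algebraic group over an algebraically closed field. A homomorphism $\chi:\Gamma\to G$ with Zariski dense image is a \emph{prime representation} if:
\begin{enumerate}
\item[(a)] $G^0$ is a direct product of center free simple groups, and has trivial centralizer in $G$;
\item[(b)] every nontrivial element of $\chi(\Gamma)\cap G^0$ has a nontrivial component in every factor;
\item[(c)] $\chi(\Gamma)$ is not a torsion group.
\end{enumerate}
\end{definition}
Given such a $\chi$, we put $K=\ker\chi$ and $\Gamma^0=\chi^{-1}(G^0)$. We often omit $\chi$ when imposing algebraic conditions on elements of $\Gamma$. Recall that a normal subgroup of $G^0$ that projects nontrivially to every factor is all of $G^0$.

In characteristic zero and for connected $G$, the next lemma is the Borel density theorem of \cite{GL}.

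\begin{lemma}\label{lem:borel}
If $\Delta\not<K$ is recurrent, then the Zariski closure $J$ of $\chi(\Delta)$ contains $G^0$.
\end{lemma}
\begin{proof}
The normalizer of $J$ is $N=\bigcap_{a\in\Delta}\{y\in G: yay^{-1}\in J\}$. By the Noetherian property, finitely many $a$ suffice in this intersection. Recurrence then shows that $N$ contains a positive power of each element of $\chi(\Gamma)$.

Take $x\in\chi(\Gamma^0)$ of infinite order, and let $T$ be the identity component of the closure of $\langle x\rangle$. Then $N$ contains $yTy^{-1}$ for all $y\in\chi(\Gamma)$, hence for all $y\in G$. By (b), $T$ projects nontrivially to every factor, so $N\supset G^0$.

Finally let $e\neq a\in\chi(\Delta)$. By (a) there is $y\in\chi(\Gamma^0)$ with $[a,y]\ne e$. This commutator lies in the normal subgroup $J\cap G^0$ of $G^0$, so $J\cap G^0=G^0$ by (b).
\end{proof}

\subsection{Commutators and Bruhat cells}
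Simple algebraic groups may satisfy identities with constants \cite{To}, so not every element can take part in ping-pong. We get around this by taking commutators.

Fix a Borel subgroup $B<G^0$. For $c\in G^0$ with $G^0$-conjugacy class $C$, put $d(c)=\dim\overline{CB}$. Since $CB=BC$, this is the largest dimension of a Bruhat cell $BwB$ meeting $C$ (see \cite{CLT} for a study of that cell). The union of the cells of dimension at least $m$ is open, so the set $\{c:d(c)\ge m\}$ is open. We call $c$ \emph{big} if $d(c)=\dim G$. This does not depend on $B$.

\begin{lemma}\label{lem:bruhat}
If $c\in G^0$ has a nontrivial component in every factor, then for some $x\in G^0$
\[d(cxc^{-1}x^{-1})\ge\min\{d(c)+1,\dim G\}.\]
\end{lemma}
\begin{proof}
Let $Y=\overline{CB}$ and $Y'=\overline{YY^{-1}}=\overline{CC^{-1}B}$. The set $Y'$ is irreducible and $B\times B$-invariant. It therefore contains an open dense Bruhat cell, and this cell meets $CC^{-1}$. Every element of $CC^{-1}$ is conjugate to some $cxc^{-1}x^{-1}$, so one of these commutators has $d\ge\dim Y'$.

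If $\dim Y'>\dim Y$ we are done. Otherwise $Y'=Yy^{-1}$ for $y\in Y$, whence $Y'Y'^{-1}=YY^{-1}\subset Y'$. Thus $Y'$ is a subgroup. It contains the normal subgroup generated by $CC^{-1}$, which is $G^0$.
\end{proof}

\subsection{Finite quotients of free groups}
The following proposition uses the quasirandomness of $\PSL_2(\mathbf F_p)$, in the sense of \cite{Go}.

\begin{proposition}\label{prop:finite}
Let $H$ be a non-abelian free group of finite rank and $\pi$ a unitary representation of $H$. Suppose that there are a finite set $P\subset H\setminus\{e\}$ and $\delta>0$ such that $\max_{a\in P}|\psi(a)|\ge\delta$ for every state $\psi$ of $C^*_\pi(H)$. Then there is a proper normal subgroup $H_0$ of finite index such that $1$ lies in the norm closed span of $\pi(wH_0)$ for every $w\in H$.
\end{proposition}
\begin{proof}
Realize $H$ as a finite index subgroup of $\PSL_2(\Z)$. For a large prime $p$, the map $H\to Q=\PSL_2(\mathbf F_p)$ is onto, and its kernel $H_0$ misses $P$. A nontrivial irreducible character $\theta$ of $Q$ has degree at least $(p-1)/2$. The centralizer of a nontrivial element of $Q$ has order at most $p+1$. By the orthogonality relations,
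\[|\theta(a)|\le\epsilon\,\theta(e)\quad(a\in P),\qquad\text{where }\epsilon=2\sqrt{p+1}/(p-1).\]
We choose $p$ so large that $2\epsilon<\delta^2$.

\emph{Step 1: every irreducible representation $\pi_1$ of $C^*_\pi(H)$ is irreducible on $H_0$.}
Conjugation defines an action $\alpha$ of $Q$ on $\Bc=\pi_1(H_0)'$ whose fixed points are the scalars. Averaging over $Q$ gives the unique invariant state $\tau$ of $\Bc$. It is at least $1/|Q|$ on nonzero projections, so $\Bc$ is finite dimensional. The simple summands of $\Bc$ are permuted transitively. Hence $\Bc$ is a sum of matrix algebras of equal size, and $\tau$ is its normalized trace.

Extend $\tau$ to a state $\psi_0$ on all bounded operators. Put $\psi(x)=\int\psi_0(uxu^*)\,du$, where we integrate over the unitary group of $\Bc$. For $a\in P$ we have $\psi(a)=\psi_0(y\,\pi_1(a))$, with $y=\int u\,\alpha_a(u^*)\,du\in\Bc$. By Cauchy--Schwarz,
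\[|\psi(a)|^2\le\tau(yy^*)=\iint\tau\big(\alpha_a(u^*v)\,v^*u\big)\,du\,dv=\int\tau(\alpha_a(u)u^*)\,du=\frac{\operatorname{Tr}\alpha_a}{\dim\Bc}.\]
The last equality holds because the coordinates of a Haar unitary, in an orthonormal basis of $L^2(\Bc,\tau)$, are uncorrelated and have variance $1/\dim\Bc$.

The representation $\alpha$ contains the trivial representation exactly once. If $\dim\Bc>1$, then $\dim\Bc\ge(p+1)/2$, and the right hand side is at most $2/(p+1)+\epsilon<\delta^2$. This contradicts the hypothesis, so $\Bc$ consists of scalars.

\emph{Step 2.} Let $\sigma$ be the representation of $Q$ on the space $U$ of functions on $Q$ with sum zero. We claim that the kernels of $\pi$ and of $\sigma\otimes\pi$ in $C^*(H)$ add up to $C^*(H)$.

If not, some irreducible $\pi_1$ vanishes on both kernels. Then $\pi_1$ is a representation of the subalgebra $C^*_{\sigma\otimes\pi}(H)$ of $\operatorname{End}(U)\otimes C^*_\pi(H)$. By extension of pure states, it is contained in $\sigma\otimes\pi_2$ for some irreducible representation $\pi_2$ of $C^*_\pi(H)$. Therefore
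\[0\ne\Hom_H(\pi_1,\sigma\otimes\pi_2)=\big(U\otimes\Hom_{H_0}(\pi_1,\pi_2)\big)^Q.\]
By Step 1, $\Hom_{H_0}(\pi_1,\pi_2)$ has dimension at most one, so the perfect group $Q$ acts trivially on it. This is a contradiction, since $U^Q=0$.

\emph{Step 3.} Choose $x\in C^*(H)$ with $\pi(x)=1$ and $(\sigma\otimes\pi)(x)=0$. Let $\lambda_Q$ be the regular representation of $Q$. Then $(\lambda_Q\otimes\pi)(x)$ is the $Q\times Q$ operator matrix all of whose entries equal $1/|Q|$. Approximate $x$ by finite sums $\sum c_hh$. The $(wH_0,H_0)$ entry of the image of such a sum is $\sum_{h\in wH_0}c_h\pi(h)$. These entries converge in norm to $1/|Q|$.
\end{proof}

\section{Proof of the main theorem}
In this section we reduce everything to Theorem \ref{thm:tec}, which is proved in Section \ref{sec:good}.

\subsection{Reduction to the prime case}
\begin{theorem}\label{thm:prime}
If a countable group $\Gamma$ has a prime representation with kernel $K$, then it has a $K$-universal subgroup.
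\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:prime}]
We start with (2). Suppose that two subgroups $M,M'$ commute modulo $A$, and that both have non-abelian intersection with $F_\ell$. The group $F_\ell\cap A$ is amenable and normal in a non-abelian free group, so it is trivial. Thus $F_\ell\cap M$ and $F_\ell\cap M'$ commute, which is impossible in a free group. This gives both $(*)$ and $r\ge L$.

For (1), let $\mathbf H$ be the Zariski closure of $\Gamma$ and put $\Gamma'=\Gamma\cap\mathbf H^0$. Let $\prod_{i\in I}G_i$ be the adjoint group of $\mathbf H^0/\operatorname{Rad}\mathbf H^0$, with $G_i$ simple. The group $\Gamma$ acts on this product by automorphisms. Let $I'$ be the set of $i$ for which the projection $\pr_i:\Gamma'\to G_i$ has non-torsion image. These projections are prime representations of $\Gamma'$. Let $N_1,\dots,N_r$ be the distinct minimal members of $\{\ker\pr_i:i\in I'\}$; they are permuted by $\Gamma$.

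The group $D=\Gamma'\cap\bigcap_\ell N_\ell$ is an extension of a solvable group by a torsion linear group. The latter is locally finite by Schur's theorem, so $D<A$. By Theorem \ref{thm:prime}, a normal subgroup of $\Gamma'$ not contained in $N_\ell$ contains a non-abelian free group. Hence $A\cap\Gamma'=D$.

Put $M_\ell=\Gamma'\cap\bigcap_{j\ne\ell}N_j$, and choose $i\in I'$ with $\ker\pr_i=N_\ell$. A normal subgroup of $\Gamma'$ not contained in $N_\ell$ has dense image in $G_i$. So the commutator of two such subgroups, and hence their intersection, is again not contained in $N_\ell$. It follows that $M_\ell\not<N_\ell$, and so $M_\ell\not<A$. Since $[M_\ell,M_j]<D$ for $j\neq\ell$, we get $L\ge r$. An element conjugating $N_\ell$ to $N_j$ conjugates $M_\ell$ to $M_j$. Thus all the $N_\ell$ are normal in $\Gamma$ if $(*)$ holds, and clearly also if $\mathbf H$ is connected. Assume from now on that they are normal.

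The set $I_\ell=\{i\in I':\ker\pr_i=N_\ell\}$ is then $\Gamma$-invariant, which gives a homomorphism $\chi_\ell:\Gamma\to\operatorname{Aut}(\prod_{i\in I_\ell}G_i)$. As a map to the Zariski closure of its image, it satisfies (a) and (c). Condition (b) holds for the elements of $\chi_\ell(\Gamma')$. It follows for the other elements by taking a nontrivial commutator with an element of $\chi_\ell(\Gamma')$.

Let $K_\ell=\ker\chi_\ell$, and let $F_\ell$ be $K_\ell$-universal. Property \textbf{Dense} forces $A<K_\ell$. On the other hand $\bigcap K_\ell$ contains $D$ with finite index, so $\bigcap K_\ell=A$. By \textbf{Dense} the groups $F_\ell$ satisfy the hypothesis of (2). Hence $(*)$ holds and $r=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple} and Corollary \ref{cor:face}]
Here $L=1$ and $K_1=\{e\}$. Items (1) and (2) are \textbf{Dense} and \textbf{Conf}. Item (4) is \textbf{Norm}, because $\delta_e$ is a state of $C^*_\pi(\Gamma)$ exactly when $\pi$ weakly contains the regular representation.

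Let $\Mc=\pi_\tau(\Gamma)''$ and $\Nc=\pi_\tau(F)''$, and take $p$ from \textbf{Trace}. If $p=1$ then $\Nc=\Mc$, and if $p\ne1$ then $\tau$ dominates $\tau(1-p)\delta_e$. Conversely, if $\tau$ dominates a positive multiple of $\delta_e$, then $\delta_e$ extends to a normal state of $\Mc$. For $\gamma\notin F$ this state vanishes on $\pi_\tau(\gamma^{-1})\Nc$, so $\pi_\tau(\gamma)\notin\Nc$. This proves (3).

If $p\neq1$, then $(1-p)\Mc$ and $(1-p)\Nc$ are the group von Neumann algebras of $\Gamma$ and $F$. Both are factors; indeed, a nontrivial element of $\Gamma$ with a finite conjugacy class would generate an abelian almost normal subgroup. Hence $\Mc$ and $\Nc$ always have the same center. Traces dominated by a multiple of a given trace correspond to normalized positive central elements. So restriction is a bijection from the traces dominated by a multiple of $\tau$ to those dominated by a multiple of $\tau|_F$. This shows that the image of the restriction map is a face, and it is closed by compactness. Taking $\tau$ to be the midpoint of two traces gives injectivity.
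\end{proof}

\subsection{A good projective representation}
For the rest of the paper we fix a prime representation $\chi:\Gamma\to G$ with kernel $K$. Call a projective transformation \emph{proximal} if a lift of it has a unique eigenvalue of largest absolute value, counted with multiplicity. We use the following result; the form quoted is that of \cite[Theorem 7.6]{GG} and \cite[Proposition 2.2]{GLY}.

\begin{theorem}[{\cite[Theorem 4.3]{BG}}]\label{thm:BG}
Let $f$ be a finitely generated field, $G$ a linear algebraic $f$-group with $G^0$ non-solvable, and $\Pi<G(f)$ a finitely generated Zariski dense subgroup. Then there are an embedding of $f$ in a local field $k$, a strongly irreducible projective representation $G(k)\to\mathrm{PGL}_n(k)$ defined over $k$, with $n\ge2$, and an element $h\in\Pi\cap G^0$ such that $h$ and $h^{-1}$ act proximally.
\end{theorem}

Consider the finitely generated subgroups of $\chi(\Gamma)$ that meet every component of $G$ and contain an element of infinite order. Choose one, $\Pi$, whose closure has maximal dimension. The identity component of this closure is normalized by $\chi(\Gamma)$, so it equals $G^0$ by (b). Thus Theorem \ref{thm:BG} applies to $\Pi$.

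Since $\Gamma$ is countable and $k$ is not, the embedding $f\to k$ extends to an embedding into $\bar k$ of a countable algebraically closed field containing the entries of $\chi(\Gamma)$. We therefore take $\bar k$, with its absolute value, as the ground field. The commutant of $G^0(k)$ is a division algebra preserving the top eigenline of $h$, so it equals $k$. Hence $G^0$ is irreducible on $\bar k^n$. In particular, for a point $v$ and a hyperplane $R$ of $\mathbb P(\bar k^n)$, the condition $yv\notin R$ on $y\in G$ is Zariski open and dense. Finitely many such conditions can be met simultaneously in $\Gamma^0$.

Give $\mathbb P(\bar k^n)$ its standard metric, for which projective maps are bi-Lipschitz. Say that a set is \emph{away from} a hyperplane if it has positive distance from it. Lift $h$ to $\Gamma^0$. Let $v^\pm$ be the attracting point and $R^\pm$ the repelling hyperplane of $h^{\pm1}$. Then $v^+\in R^-$, and $h^{\pm m}\to v^\pm$ uniformly on sets away from $R^\pm$. Put
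\[\Omega=\{b\in G: bv^-\notin R^+\text{ and }b^{-1}v^-\notin R^+\},\]
a dense open subset of $G$. For $b\in\Omega$, as $m,m'\to\infty$,
\begin{equation}\label{eq:conv}
(h^mbh^{-m'})^{\pm1}\to v^+\quad\text{uniformly on sets away from }R^-.
\end{equation}

Choose $y_0,\dots,y_3\in\Gamma^0$ with $y_iv^+\notin y_jR^-$ for $i\ne j$. The points $y_iv^+$ are distinct. Choose disjoint open balls $O_i$ around them, with $O_i$ away from $y_jR^-$ for $j\ne i$. Let $O=O_1\cup O_2\cup O_3$. For $i=1,2,3$ put $h_i=y_ihy_i^{-1}$ and $\Omega_i=y_i\Omega y_i^{-1}$, and define
\[E_i=\{c\in\Gamma: c^{\pm1}O_j\subset O_i\text{ for all }j\in\{0,1,2,3\}\setminus\{i\}\},\qquad E=\{c\in\Gamma:c^{\pm1}O_0\subset O\}.\]
An \emph{alternating product} is a nonempty product of elements of $E_1$, $E_2$, $E_3$ in which adjacent factors come from different sets. The next lemma contains all the projective dynamics that we need.

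\begin{lemma}\label{lem:table}
Let $i\in\{1,2,3\}$.
\begin{enumerate}
\item Alternating products lie in $E$, and $E\cap K=\emptyset$.
\item If $b\in\chi^{-1}(\Omega_i)$, then $h_i^mbh_i^{-m'}\in E_i$ for all large $m,m'$.
\item $E_i$ generates $\Gamma$.
\item For every finite $Y\subset\Gamma$ there is $t\in\Gamma$ such that $h_i^myt$ conjugates $E$ into $E_i$, for all $y\in Y$ and all large $m$.
\item Every finite set of big elements of $\Gamma^0$ has a $\Gamma$-conjugate inside $E_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is ping-pong, and (2) follows from \eqref{eq:conv}. By (2), the group $\langle E_i\rangle$ contains $h_i$, and therefore all of $\chi^{-1}(\Omega_i)$. Since $\Omega_i$ is open and dense, every element of $\Gamma$ is a product of two elements of $\chi^{-1}(\Omega_i)$. This proves (3).

For (4), let $y'$ range over $y_i^{-1}Y$. Choose $z\in\Gamma$ with $y'zv^+\notin R^+$ and $y'^{-1}v^-\notin zR^-$ for all $y'$. Take $b\in\chi^{-1}(\Omega)$ and put $t=zh^Nbh^{-N}y_0^{-1}$. By \eqref{eq:conv}, for large $N$ each set $y'tO$ is away from $R^+$, and each point $t^{-1}y'^{-1}v^-$ lies in $O_0$. Fix such an $N$. For large $m$, the element $s=h_i^myt=y_ih^my't$ then satisfies $sO\subset O_i$, and $s^{-1}O_j\subset O_0$ for $j\ne i$. Hence $sEs^{-1}\subset E_i$.

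For (5), take a closed $G^0$-orbit in $\mathbb P(\bar k^n)$. By irreducibility it contains a point outside $R^-$. Applying $h^{-m}$ and passing to the limit, we see that it contains $v^-$. Thus $v^-$ is fixed by a Borel subgroup. If $c$ is big with class $C$, it follows that $Cv^-$ and $C^{-1}v^-$ are dense in $G^0v^-$, so neither is contained in $R^+$. Hence $\{x\in G^0:xcx^{-1}\in\Omega_i\}$ is open and nonempty. Some element of $\Gamma^0$ therefore conjugates the whole finite set into $\Omega_i$, and we apply (2) with $m=m'$.
\end{proof}

\subsection{Admissible sets and the main technical theorem}
An \emph{$E$-subgroup} is a free subgroup of $\Gamma$ whose nontrivial elements lie in $E$. We define $E_i$-subgroups in the same way. By Lemma \ref{lem:table}(4) we may fix $t_i\in\Gamma$ with $t_iEt_i^{-1}\subset E_i$.

If $c_i\in E_i$ for $i=1,2,3$, then
\begin{equation}\label{eq:theta}
\langle c_1c_2^{-1},\,c_1c_3^{-1}\rangle\text{ is an $E$-subgroup of rank two.}
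\end{equation}
Indeed, a nontrivial reduced word in these generators simplifies to an alternating product $c_{i_1}c_{i_2}^{-1}c_{i_3}\cdots$. Conjugating by $t_1$, we can fix an element $g$ that generates an infinite cyclic $E_1$-subgroup.

\begin{definition}
A nonempty set $W\subset\Gamma$ is \emph{admissible} if $\langle W\rangle$ is an $E$-subgroup, and has an action on $\{0,1,2,\dots\}$ in which every element of $W$ sends $0$ to $1$.
\end{definition}
A basis of a nontrivial $E$-subgroup is admissible. So is any coset $wH_0\ne H_0$ inside an $E$-subgroup.

\begin{lemma}\label{lem:merge}
Let $X$ be a nonempty subset of an $E_1$-subgroup. For $x\in X$ let $W_x$ be an admissible set that generates an $E_2$-subgroup. Then $\bigcup_{x\in X}xW_xx^{-1}$ is admissible.
\end{lemma}
\begin{proof}
A nontrivial reduced word in the groups $x\langle W_x\rangle x^{-1}$ is an alternating product. So these groups generate their free product, which is an $E$-subgroup. The given actions define an action of this free product.
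\end{proof}

\begin{theorem}[Main technical theorem]\label{thm:tec}
There is an admissible set $W$ with the following properties.
\begin{enumerate}
\item $W$ meets every $\Tc_K$-open subgroup, and every subgroup confined modulo $K$.
\item If no state of $C^*_\pi(\Gamma)$ is supported on $K$, then $1$ lies in the norm closed span of $\pi(W)$.
\item For every trace $\tau$, the $L^2$-closed span of $\pi_\tau(W)$ contains a family $Z$ of central elements of $\pi_\tau(\Gamma)''$ with the following property. The supremum $p$ of their supports satisfies $\tau((1-p)\pi_\tau(\gamma))=0$ for all $\gamma\notin K$.
\end{enumerate}
\end{theorem}
Each of (1)--(3) persists when $W$ is conjugated or enlarged.

\subsection{The main theorem follows from the existence of a good set}
\begin{proof}[Proof of Theorem \ref{thm:prime}, assuming Theorem \ref{thm:tec}]
After conjugating by $t_2$, we may assume that $H=\langle W\rangle$ is an $E_2$-subgroup. Let $H_0<H$ be the stabilizer of $0$ and pick $w\in W$. Then $W\subset wH_0$ and $e\notin wH_0$. Enumerate $\{e\}\cup E_3$ as $s_0=e,s_1,s_2,\dots$. For $q\geq0$ put
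\begin{gather*}
\gamma_q=g^{3q+1}s_qg^{-3q-2},\qquad f_q=g^{3q+1}s_qw\,g^{-3q-2},\\
H'_q=g^{3q}Hg^{-3q},\qquad H''_q=g^{3q+2}H_0g^{-3q-2}.
\end{gather*}
Let $F$ be generated by all the $f_q$, $H_q'$ and $H_q''$. Since $\gamma_0=g^{-1}$, the elements $\gamma_q$ generate $\Gamma$ by Lemma \ref{lem:table}(3). Moreover
\begin{equation}\label{eq:key}
F\supset f_qH_q''\supset\gamma_qW_q,\qquad\text{where }W_q=g^{3q+2}Wg^{-3q-2}.
\end{equation}

\emph{Freeness.} Take a nontrivial reduced word in the abstract free product of the groups $H'_q$, $H''_q$ and infinite cyclic groups on the letters $f_q$. Write each letter as $g^acg^{-b}$, as displayed above. The powers of $g$ between two adjacent letters cancel only in subwords $f_qx$ and $xf_q^{-1}$ with $x\in H_q''$. So the word splits into blocks $g^acg^{-b}$, with no such cancellation between adjacent blocks, where each $c$ belongs to one of the sets
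\[H\setminus\{e\},\qquad (s_qwH_0)^{\pm1},\qquad s_q\big(wH_0w^{-1}\setminus\{e\}\big)s_q^{-1}.\]
Each $c$ is an alternating product of elements of $E_2$ and $E_3$, and the blocks are joined by nonzero powers of $g$. Hence the word is an alternating product, and it remains one after multiplication by any power of $g$.

It follows that $F$ is the free product of the given groups, that $F\cap K=\{e\}$, and that $FK\cap\langle g\rangle=\{e\}$. In particular $F$ is free and $FK$ has infinite index.

\emph{Properties} \textbf{Dense} \emph{and} \textbf{Conf}. Let $\Delta$ be open, or confined modulo $K$. Each $W_q$ meets every conjugate of $\Delta$. By \eqref{eq:key}, the point $\gamma_qx$ therefore lies in $Fx$ for every $x\in\Gamma/\Delta$. So each $\gamma_q$ preserves every $F$-orbit, and $F\Delta=\Gamma$. For open $\Delta$ this is density. Also, $\Delta$ meets each free factor $H_q'$ nontrivially, so $F\cap\Delta$ is not finitely generated.

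\emph{Property} \textbf{Norm}. If no state is supported on $K$, then \eqref{eq:key} gives $\pi(\gamma_q)\in C^*_\pi(F)$ for all $q$. Conversely, a state supported on $K$ vanishes on $\pi(g^{-1})C^*_\pi(F)$, and then $\pi(g)\notin C^*_\pi(F)$.

\emph{Property} \textbf{Trace}. Let $\Nc=\pi_\tau(F)''$ and $z\in Z$. Recall that an element of $\pi_\tau(\Gamma)''$ lying in $L^2(\Nc)$ belongs to $\Nc$. Since $W\subset H_0'\subset F$, we have $z\in\Nc$. By \eqref{eq:key} we also have $\pi_\tau(\gamma_q)z\in\Nc$. Multiply both by $z^*(zz^*+\epsilon)^{-1}$ and let $\epsilon\to0$. This shows that $\Nc$ contains the support $p_z$ of $z$, as well as $\pi_\tau(\gamma_q)p_z$. The projections $p_z$ are central, so $\Nc$ contains $p$ and every $\pi_\tau(\gamma_q)p$. These generate $p\,\pi_\tau(\Gamma)''$.
\end{proof}

\section{The construction of a good set}\label{sec:good}
We treat the requirements of Theorem \ref{thm:tec} one at a time, and combine the resulting sets at the end.

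\subsection{Intersections of recurrent subgroups}
Let $\Rc$ be the set of recurrent subgroups not contained in $K$, and $\Uc$ the set of their finite intersections. Both are conjugation invariant. The induction in the next lemma follows \cite[\S2]{Gl}.

\begin{lemma}\label{lem:full}
For $i=1,2,3$, every member of $\Uc$ contains an $E_i$-subgroup of rank two.
\end{lemma}
\begin{proof}
We use induction on $r$, for $\Delta=\Delta_1\cap\dots\cap\Delta_r$ with $\Delta_j\in\Rc$. It is enough to find an $E$-subgroup of rank two in every such $\Delta$, since we can apply this to $t_i^{-1}\Delta t_i$.

Let $r=1$. By Lemma \ref{lem:borel} there are elements $b_i\in\Delta\cap\chi^{-1}(\Omega_i)$. By recurrence and Lemma \ref{lem:table}(2), some $h_i^mb_ih_i^{-m}$ lies in $\Delta\cap E_i$. Now use \eqref{eq:theta}.

Let $r\ge2$. By induction there is a nontrivial $E_1$-subgroup $\langle u\rangle$ in $\Delta_1\cap\dots\cap\Delta_{r-1}$, and a nontrivial $E_2$-subgroup $\langle w\rangle$ in $\Delta_2\cap\dots\cap\Delta_r$. Together they generate an $E$-subgroup of rank two. There are infinitely many $m$ with $w^muw^{-m}\in\Delta_1$, and infinitely many $n$ with $u^nwu^{-n}\in\Delta_r$. For such $m,n\geq1$ we have $u^nw^mu^{-n}w^{-m}\in\Delta$. Any two of these commutators freely generate a free group.
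\end{proof}

The return times of different recurrent subgroups may be unrelated. We deal with them one after another.

\begin{proposition}\label{prop:rec}
For every $r\ge0$ and every $E_1$-subgroup $\Sigma$ of rank two, there is an admissible set $W_r(\Sigma)$ with the following property. It meets $\Delta_0\cap\Delta_1\cap\dots\cap\Delta_r$ whenever $\Sigma<\Delta_0\in\Uc$ and $\Delta_1,\dots,\Delta_r\in\Rc$.
\end{proposition}
\begin{proof}
Let $W_0(\Sigma)$ consist of one nontrivial element of $\Sigma$. Now let $r\ge1$. Enumerate all the $E_1$-subgroups of rank two as $\Sigma_1,\Sigma_2,\dots$, and choose $g_1,g_2,\ldots\in\Sigma$ that freely generate a free group. The elements $g_j^n$ with $j,n\geq1$ are distinct. So by Lemma \ref{lem:merge} the set
\[W_r(\Sigma)=\bigcup_{j,n\ge1}g_j^nt_2\,W_{r-1}(\Sigma_j)\,t_2^{-1}g_j^{-n}\]
is admissible.

Given $\Delta_0,\dots,\Delta_r$, put $D=\Delta_0\cap\Delta_1$. Lemma \ref{lem:full}, applied to $t_2^{-1}Dt_2$, gives $j$ with $t_2\Sigma_jt_2^{-1}<D$. By recurrence there is $n\ge1$ such that $x=g_j^nt_2$ satisfies $x\Sigma_jx^{-1}<\Delta_1$. Also $x\Sigma_jx^{-1}<\Delta_0$, because $g_j\in\Delta_0$. Thus $\Sigma_j<x^{-1}Dx$. By induction, $W_{r-1}(\Sigma_j)$ meets $x^{-1}(D\cap\Delta_2\cap\dots\cap\Delta_r)x$, as required.
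\end{proof}

Taking $\Delta_0=\Gamma$, we see that every open subgroup meets one of the sets $W_r(\Sigma_1)$.

\subsection{Detecting positive definite functions}
Let $\Cc$ be a nonempty conjugation invariant set of positive definite functions $\psi$ on $\Gamma$ with $\psi(e)=1$. Assume that $\Cc$ is compact for pointwise convergence, and that no member of it is supported on $K$. A finite set $P\subset\Gamma\setminus K$ \emph{detects} $\Cc$ if
\[\delta(P)=\inf_{\psi\in\Cc}\max_{a\in P}|\psi(a)|>0.\]
Such sets exist by compactness, and their conjugates also detect $\Cc$.

\begin{proposition}\label{prop:detect}
Some non-abelian finitely generated $E$-subgroup contains a set that detects $\Cc$.
\end{proposition}

We first describe how to pass from one detecting set to another. Let $P$ detect $\Cc$, put $\delta=\delta(P)$, and fix an integer $n\ge\max\{3,2/\delta^2\}$. Order $P$, and order $I=\{1,\dots,n\}^P$ lexicographically. For $i<j$ in $I$, let $a_{ij}\in P$ be the first coordinate at which $i$ and $j$ differ. Given elements $x_i\in\Gamma$ for $i\in I$, put
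\[w_{ij}=(x_ia_{ij}x_i^{-1})(x_ja_{ij}x_j^{-1})^{-1}\qquad(i<j).\]

\begin{lemma}\label{lem:ramsey}
For any choice of the $x_i$, every $\psi\in\Cc$ satisfies $\max_{i<j}|\psi(w_{ij})|\ge\delta^2/2$.
\end{lemma}
\begin{proof}
Color each $i\in I$ by some $a\in P$ with $|\psi(x_iax_i^{-1})|\ge\delta$. We claim that there are $a\in P$ and a set $J$ of $n$ indices of color $a$, such that $a_{ij}=a$ for all $i<j$ in $J$.

To see this, split $I$ into $n$ blocks according to the first coordinate. If every block contains the first color, choose one index of that color from each block. Otherwise pass to a block that misses this color, and repeat with the next coordinate and the next color. If we reach the last coordinate, only the last color remains. This proves the claim.

The rest is an estimate familiar from the theory of characters (compare \cite{PT}). Let $(\pi,\xi)$ be the GNS representation of $\psi$. For $i\in J$, multiply $\pi(x_ia^{-1}x_i^{-1})\xi$ by a phase to get a unit vector $\xi_i$ with $\langle\xi_i,\xi\rangle\ge\delta$. Then
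\[\delta^2\le\Big\|\frac1n\sum_{i\in J}\xi_i\Big\|^2\le\frac1n+\max_{i<j}|\psi(w_{ij})|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:detect}]
We repeatedly replace $P$ by the set of the $w_{ij}$. Since $(\Gamma^0)^I$ is dense in the irreducible variety $(G^0)^I$, we can impose finitely many nonempty open conditions on the elements $x_i\in\Gamma^0$. Note that $w_{ij}$ lies in $\Gamma^0$, and is conjugate to $axa^{-1}x^{-1}$ with $a=a_{ij}$ and $x=x_i^{-1}x_j$.

By (a), each condition $w_{ij}\notin K$ is open and nonempty. After one replacement we may therefore assume that $P\subset\Gamma^0\setminus K$.

Now put $m=\min_{a\in P}d(a)$ and $m'=\min\{m+1,\dim G\}$. By (b) and Lemma \ref{lem:bruhat}, each condition $d(w_{ij})\ge m'$ is open and nonempty. It implies $w_{ij}\notin K$, as $m'>\dim B$. For $(k,l)\ne(i,j)$, the condition $d(w_{kl}^{-1}w_{ij})\ge m'$ is also open and nonempty. Indeed, setting $x_k=x_l$ makes $w_{kl}$ trivial and puts no constraint on $x_i^{-1}x_j$. After finitely many replacements, all the elements of $P\cup(P^{-1}P\setminus\{e\})$ are big. By Lemma \ref{lem:table}(5), we may conjugate $P$ so that they all lie in $E_2$.

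Finally, apply Lemma \ref{lem:ramsey} with the $x_i$ equal to distinct powers of $g$. Consider the graph with a base vertex $o$ and one further vertex for each $a\in P$. For each $i\in I$ and $a\in P$, draw an edge $(i,a)$ from $o$ to $a$ with label $x_iax_i^{-1}$. The labels define a homomorphism to $\Gamma$ from the fundamental group, which is free of rank $|P|(|I|-1)\ge2$.

In a reduced loop, consecutive edges meeting at a vertex $a$ have different indices $i$. Consecutive edges meeting at $o$ either have different indices, or together contribute $x_ia^{-1}bx_i^{-1}$ with $a\ne b$ in $P$. So the label of every nontrivial reduced loop is an alternating product. The homomorphism is therefore injective, and its image is an $E$-subgroup. The $w_{ij}$ are nontrivial elements of this image, and they detect $\Cc$.
\end{proof}

\subsection{Confined subgroups and $C^*$-algebras}
\begin{proposition}\label{prop:conf}
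\begin{enumerate}
\item If $\Delta$ is confined modulo $K$, then some finite admissible set meets every conjugate of $\Delta$.
\item If no state of $C^*_\pi(\Gamma)$ is supported on $K$, then there is an admissible coset $W$ of a finitely generated subgroup such that $1$ lies in the norm closed span of $\pi(W)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Proposition \ref{prop:detect} to the indicator functions of the subgroups in the orbit closure of $\Delta$. We get an $E$-subgroup $H$ and a finite set $P\subset H\setminus\{e\}$ that meets every conjugate of $\Delta$. Let $c_1,\dots,c_r$ generate the distinct maximal cyclic subgroups of the free group $H$ that meet $P$. For large $m$, the elements $c_i^m$ freely generate a free group, by ping-pong on the Cayley tree of $H$. If $m$ is also sufficiently divisible, then each element of $P$ has a power among them. So the set $\{c_1^m,\dots,c_r^m\}$ works.

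For (2), apply Proposition \ref{prop:detect} to the state space of $C^*_\pi(\Gamma)$, obtaining an $E$-subgroup $H$. States of $C^*_\pi(H)$ extend to $C^*_\pi(\Gamma)$, so Proposition \ref{prop:finite} applies to $\pi|_H$. Take $W=wH_0$ with $w\in H\setminus H_0$.
\end{proof}

\subsection{Traces}
Let $\mathcal S$ be the set of generators of infinite cyclic $E$-subgroups, and $\mathcal S_2$ the set of generators of infinite cyclic $E_2$-subgroups. Choose a sequence $(b_n)_{n\ge1}$ in $\mathcal S_2$ that takes each value in $\mathcal S_2$ on arbitrarily long intervals. By Lemma \ref{lem:merge}, the set $W_{\rm tr}=\{g^nb_ng^{-n}:n\ge1\}$ is admissible.

\begin{proposition}\label{prop:trace}
The set $W_{\rm tr}$ satisfies Theorem \ref{thm:tec}(3).
\end{proposition}
\begin{proof}
Write $\pi=\pi_\tau$ and $\Mc=\pi(\Gamma)''$. Let $\sigma$ be the conjugation representation of $\Gamma$ on $L^2(\Mc)$. Let $\PP$ and $\PP_x$ be the orthogonal projections onto the vectors fixed by $\Gamma$ and by an element $x$, respectively. On $\Mc$, the projection $\PP$ is the center valued trace. For $b\in\mathcal S$ put $z_b=\PP\pi(b)$.

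We show that $z_b$ lies in the closed span of $\pi(W_{\rm tr})$. Let $\eta$ be orthogonal to $\pi(W_{\rm tr})$, and let $b'\in\mathcal S_2$. Then $\langle\pi(b'),\sigma(g^{-n})\eta\rangle=0$ on arbitrarily long intervals of $n$. The mean ergodic theorem gives
\begin{equation}\label{eq:orth}
\langle\pi(b'),\PP_g\eta\rangle=0\qquad(b'\in\mathcal S_2).
\end{equation}
Put $\eta'=\PP_{h_2}\PP_g\eta$, so that $\PP\eta'=\PP\eta$. This vector lies in the closed convex hull of the orbit of $\eta'$. So for $\epsilon>0$ there is a finite convex combination $\sum_{y\in Y}c_y\sigma(y^{-1})\eta'$ within $\epsilon$ of $\PP\eta$.

Choose $t$ for $Y$ by Lemma \ref{lem:table}(4). For $y\in Y$ and large $m$, the element $h_2^myt$ conjugates $b$ into $\mathcal S_2$. Apply \eqref{eq:orth} to these conjugates and average over $m$. We obtain $\langle\sigma(t)\pi(b),\sigma(y^{-1})\eta'\rangle=0$ for every $y\in Y$. Consequently
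\[|\langle z_b,\eta\rangle|=|\langle\sigma(t)\pi(b),\PP\eta\rangle|\le\epsilon.\]
Since $\epsilon$ is arbitrary, $z_b$ is orthogonal to $\eta$, as required.

Let $Z=\{z_b:b\in\mathcal S\}$, and let $p$ be the supremum of the supports of its elements. If $p\ne1$, then $\varphi(\gamma)=\tau((1-p)\pi(\gamma))/\tau(1-p)$ is a trace. It vanishes on $\mathcal S$, because $\tau((1-p)\pi(b))=\tau((1-p)z_b)=0$. Thus $\varphi$ vanishes on the nontrivial elements of every $E$-subgroup. By Proposition \ref{prop:detect} with $\Cc=\{\varphi\}$, it must be supported on $K$.
\end{proof}

\subsection{Conclusion}
Consider the following admissible sets: the sets $W_r(\Sigma_1)$, the set $W_{\rm tr}$, all finite admissible sets, and all admissible cosets of finitely generated subgroups. Since $\Gamma$ is countable, they can be enumerated as $W^{(1)},W^{(2)},\dots$. By Lemma \ref{lem:merge}, the set
\[W=\bigcup_{n\ge1}g^nt_2W^{(n)}t_2^{-1}g^{-n}\]
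is admissible, and it contains a conjugate of each $W^{(n)}$. Propositions \ref{prop:rec}, \ref{prop:conf} and \ref{prop:trace} show that it satisfies (1)--(3). This proves Theorem \ref{thm:tec}, and with it the main theorem.\qed

\end{document}
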